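\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}

\title{Random orientations and large rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Berger, Chudnovsky and Zerbib showed that $n$ matchings of size $n$ in a graph have a rainbow matching of size $\frac23n-\frac43$, and extended this to hypergraphs. By two separate case analyses they reached $\frac34n-\frac94$ in $\{C_3,C_5\}$-free graphs and $\frac34n-\frac92$ for disjoint matchings. We give a short proof of all four bounds. A random orientation of a largest rainbow matching replaces both case analyses, and gives $\frac34n-2$ in every graph.
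\end{abstract}

\maketitle

\section{Introduction}

Let $(F_1,\ldots,F_n)$ be a family of matchings, with repetitions allowed. We give the edges of $F_i$ the \emph{color} $i$, and regard an edge lying in several of the matchings as several parallel edges, one of each color. A matching is \emph{rainbow} if its edges have distinct colors. Following \cite{abcz}, the notation $(a,b)\to_r c$ means that any $a$ matchings of size $b$ in an $r$-uniform hypergraph have a rainbow matching with at least $c$ edges. Throughout $r\ge2$, and for graphs the subscript is dropped.

The Ryser--Brualdi--Stein conjecture on transversals of size $n-1$ in Latin squares is a special case of the following.

\begin{conjecture}[Aharoni--Berger \cite{ab,abcz}]
$(n,n)\to n-1$.
\end{conjecture}

Among the asymptotic results in this direction are:
\begin{enumerate}[ (F1)]
\item $(n,n)\to n-\sqrt n$ in bipartite graphs \cite{woolbright,bgs}.
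\item $(n,n)\to n-20n^{7/8}$ for large $n$ \cite{cps}.
\item $(n,n)\to_r \bigl(2n-\binom{2r}{r}\bigr)/(r+1)$ for $r\ge3$ \cite{bfky}.
\end{enumerate}

Our subject is the main theorem of \cite{abcz}, which holds for every $n$.

\begin{theorem}[Aharoni--Berger--Chudnovsky--Zerbib]\label{main}\hfill
\begin{enumerate}
\item $(n,n)\to\frac23n-\frac43$.
\item $(n,n)\to_r\dfrac{n-\frac12-\frac3{4r-6}}{r-\frac12}$.
\item In a $\{C_3,C_5\}$-free graph, any $n$ matchings of size $n$ have a rainbow matching with at least $\frac34n-\frac94$ edges.
\item In any graph, $n$ pairwise disjoint matchings of size $n$ have a rainbow matching with at least $\frac34n-\frac92$ edges.
\end{enumerate}
\end{theorem}

The later results (F2) and (F3) do not contain this theorem. The bound in (F2) exceeds $\frac34n$ only for $n>80^8$, and the bound in (F3) is negative unless $n$ is exponentially large in $r$.

Most of the proof in \cite{abcz} is devoted to parts (3) and (4). Under each of the two hypotheses it analyzes the ways in which augmenting paths of length five can overlap. We need neither this analysis nor the hypotheses.

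\begin{theorem}\label{all}
$(n,n)\to\frac34n-2$.
\end{theorem}

Here is the idea. Orient the edges of a largest rainbow matching $R$. Among the augmenting paths supplied by the colors missing from $R$, at most $2|R|$ can follow the orientation. If the orientation is random, a path containing $\ell$ edges of $R$ follows it with probability $2^{1-\ell}$. So few of the paths are short, and this forces $R$ to be large. The details, together with the proof of parts (1) and (2), are in Section \ref{sec:main}, which uses no outside results.

\begin{remark}
The ingredients have the following sources. The bound $2|R|$ (Lemma \ref{charge}) is what the theorem on ordinary rainbow paths in \cite[Theorem 1.8]{abcz} gives after the oriented edges are contracted. Our proof of it adapts the device, used there, of reaching each vertex from two roots. Growing a reachable set one color at a time goes back to Woolbright \cite{woolbright}. Random reductions to the bipartite case that preserve short augmenting paths are familiar from matching algorithms \cite{mcgregor,lpp}. What we add is that a random orientation lets the count for ordinary paths prove the matching bounds; in \cite{abcz} the two are proved independently of each other.

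For parts (1) and (2) we keep the double count of \cite{abcz} and only shorten it. In particular, no quadratic inequality has to be solved.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Definitions}
Let $F_1,\ldots,F_n$ be matchings of size $n$ in an $r$-uniform hypergraph, and let $R$ be a largest rainbow matching. Put
\[
q=|R|,\qquad k=n-q.
\]
We may assume that $k\ge1$, and that the colors \emph{missing} from $R$ are $1,\ldots,k$. A vertex is \emph{free} if it lies in no edge of $R$. By maximality, every edge of a missing color meets $\bigcup R$.

\subsection{Parts (1) and (2) of Theorem \ref{main}}
A \emph{fan} at $e\in R$ is a set of $r$ edges of one missing color, each meeting $e$ and no other edge of $R$. Since $|e|=r$, each color has at most one fan at $e$, and each edge of the fan meets $e$ in exactly one vertex.

\begin{lemma}\label{fans}
There are at most $r$ fans at each $e\in R$.
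\end{lemma}

\begin{proof}
Edges $a,b$ from different fans at $e$ intersect, since otherwise replacing $e$ by $a$ and $b$ enlarges $R$. Thus the $r$-set $a$ meets all $r$ disjoint edges in the fan of $b$. It follows that this fan covers $a$, and that $|a\cap b|=1$.

Now take a vertex $u\notin e$ covered by some fan at $e$. By the above, every fan at $e$ has an edge through $u$, and any two of these edges meet only in $u$. They all meet $e$, so there are at most $r$ of them.
\end{proof}

Fix a missing color. Its $n$ disjoint edges all meet the $rq$-element set $\bigcup R$, so at least $2n-rq$ of them meet it in a single vertex. An edge of $R$ meets at most $r$ of the latter, and if it meets $r$ then they form a fan. Hence the number of fans of this color is at least
\[
d:=2n-rq-(r-1)q=2k-(2r-3)q.
\]
Summing over the missing colors, Lemma \ref{fans} gives $kd\le rq$. If $d>0$ then $q/k<2/(2r-3)$, and so
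\[
d<\frac{2r}{2r-3}=1+\frac3{2r-3}.
\]
This is of course also true if $d\le0$. As $q=(n-\frac d2)/(r-\frac12)$, part (2) follows. Part (1) is the case $r=2$. \qed

\subsection{Forward paths}
From now on $r=2$. For a missing color $i$, the components of $R\cup F_i$ are alternating paths and even cycles. Since $|F_i|-|R|=k$, at least $k$ of them are \emph{augmenting paths}, that is, alternating paths joining two distinct free vertices. Select $k$ of these, and call them the paths of color $i$.

Let $\cP$ be the family of all $k^2$ selected paths, and let $\ell(P)$ be the number of edges of $R$ on $P\in\cP$. By maximality $\ell(P)\ge1$. Paths of the same color are vertex-disjoint, so
\begin{equation}\label{lengths}
\sum_{P\in\cP}\ell(P)\le kq.
\end{equation}

\begin{definition}
Suppose that the edges of $R$ have been oriented. A walk is \emph{forward} if it starts at a free vertex, alternates between edges of missing colors and edges of $R$, and traverses the latter from tail to head. It is \emph{rainbow} if it uses no missing color twice. A path in $\cP$ is \emph{forward} if one of its two traversals is a forward walk.
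\end{definition}

The purpose of the orientation is to secure the following property.

\medskip
\noindent$(*)$ \emph{No rainbow forward walk joins two distinct free vertices.}
\medskip

Indeed, consider a shortest such walk. If it traversed an edge of $R$ twice, it would do so in the same direction both times, and omitting the closed walk between the two visits to the head would shorten it. So its edges from $R$ are distinct, and hence it is an augmenting path. Switching along it produces a rainbow matching larger than $R$, a contradiction.

\begin{lemma}\label{charge}
For every orientation of $R$, at most $2q$ paths in $\cP$ are forward.
\end{lemma}

\begin{proof}
For $e\in R$ and $0\le i\le k$, let $S_i(e)$ be the set of starting vertices of the rainbow forward walks that end with $e$ and use no missing color greater than $i$. Then $S_0(e)\subseteq S_1(e)\subseteq\cdots\subseteq S_k(e)$.

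Let $P\in\cP$ have color $i$ and run forward from $x$ to $y$ through $e_1,\ldots,e_\ell\in R$, in this order. We have $S_{i-1}(e_\ell)\subseteq\{y\}$, since otherwise the last edge of $P$ would complete a walk forbidden by $(*)$. Let $j$ be the least index with $S_{i-1}(e_j)\subseteq\{y\}$, and charge $P$ to $e_j$.

The set $S_i(e_j)$ contains a vertex $z\ne y$. If $j=1$, take $z=x$. If $j>1$, take $z\in S_{i-1}(e_{j-1})\setminus\{y\}$ and extend its walk by the next two edges of $P$. Thus whenever a path of color $i$ is charged to an edge $e$,
\[
|S_{i-1}(e)|\le1\qquad\text{and}\qquad S_{i-1}(e)\subsetneq S_i(e).
\]
For a given $e$ this can hold for at most two colors $i$, and at most one path of each color contains $e$. So each edge of $R$ is charged at most twice.
\end{proof}

\subsection{Parts (3) and (4) of Theorem \ref{main}}
Both parts are contained in Theorem \ref{all}, which we now prove.

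Orient the edges of $R$ independently and uniformly at random. A path $P\in\cP$ is forward with probability $2\cdot2^{-\ell(P)}$. Taking expectations in Lemma \ref{charge} gives
\begin{equation}\label{weights}
\sum_{P\in\cP}2^{-\ell(P)}\le q.
\end{equation}
Since $2^m\ge m+1$ for every integer $m$, it follows from \eqref{lengths} and \eqref{weights} that
\[
8q\ge\sum_{P\in\cP}2^{3-\ell(P)}\ge\sum_{P\in\cP}\bigl(4-\ell(P)\bigr)\ge4k^2-kq.
\]
Therefore
\[
q\ge\frac{4k^2}{k+8}=3k-8+\frac{(k-8)^2}{k+8}\ge3(n-q)-8,
\]
that is, $q\ge\frac34n-2$. Theorems \ref{all} and \ref{main} are proved. \qed

\begin{remark}
The same two inequalities give $(n,n)\to n-o(n)$, first proved in \cite{cps}, although with a weaker error term than (F2). By convexity, \eqref{lengths} and \eqref{weights} imply $k^22^{-q/k}\le q$, and hence $k^2\le n2^{n/k}$. So either $k\le n^{3/4}$, or $2^{n/k}\ge\sqrt n$ and $k\le2n/\log_2n$. Replacing the weight $2^{-\ell(P)}$ in \eqref{weights} by $\frac12$, as \cite[Conjecture 1.6]{abcz} predicts one can, would give $(n,n)\to n-\sqrt{2n}$. Our argument does not reach this.
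\end{remark}

\end{document}
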